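\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coroll}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dil}{\mathrm{dil}}

\begin{document}

\title{The Ergodicity Threshold for Markov Semigroups with H\"ormander Type Generators in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract}: {\em A lattice system of H\"ormander type diffusions with dilation strength $\beta$, in which each site feels $n$ others through a measurable drift of size at most $a$, is shown to be exponentially ergodic when $\beta\ge Cna^2$. On $\Z^d$, $d\ge2$, this is optimal up to the value of $C$.}}

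\tableofcontents

\section{Introduction}

Dragoni, Kontis and Zegarli\'nski \cite{DKZ} studied the semigroup on $(\R^N)^{\Z^d}$ generated by
\begin{equation}\label{gen}
\mathcal L=\sum_{k\in\Z^d}\Big(\sum_{i,j=1}^m(\delta_{ij}+G_{ij})X_{k,i}X_{k,j}-\beta D_k+\sum_{i=1}^m\alpha_{k,i}X_{k,i}\Big),
\end{equation}
where the fields $X_i$ are homogeneous with respect to a dilation generator $D$. Their main theorem says that tempered initial configurations are forgotten exponentially fast when $\beta$ is large. It rests on a bound for the complete gradient. The interaction $\alpha$ therefore has to be smooth, it is taken to be bounded and of finite range, and the required size of $\beta$ grows with its derivatives. Kontis, Ottobre and Zegarli\'nski \cite{KOZ} extended the gradient method to generators of hypocoercive type. For the Heisenberg group, ergodicity for every $\beta>0$ was announced in the preprint \cite{Z1}. The later paper \cite{Z2} on the same model asserts only that an invariant measure exists, and suggests that it may fail to be unique. For elliptic diffusions, small irregular drifts have been treated by space-time cluster expansions, see \cite{DR}.

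In this paper we determine, up to a constant factor, how large $\beta$ has to be. Suppose that the $X_i$ satisfy H\"ormander's condition, that $|\alpha_k|\le a$, and that $\alpha_k$ depends on the site $k$ and on at most $n$ other sites. We prove that if
\[
\beta\ge C\,na^2,
\]
with $C$ depending only on the one-site operator, then there is exactly one invariant probability measure. It attracts every initial configuration in local total variation, at an exponential rate of order $\beta$ for tempered ones. The interaction need only be measurable. Infinite range and a self-interaction of any bounded size are also covered (Theorem \ref{main}). Conversely, if $d\ge2$, $n\ge4$ and $\beta\le c\,na^2$, there is a smooth interaction of this kind with two invariant measures (Theorem \ref{phase}). The framework of \cite{DKZ} also allows the $X_i$ in \eqref{gen} to violate H\"ormander's condition. In that case we obtain the conclusion of \cite{DKZ} under our condition on $\beta$, which involves no derivative of $\alpha$ (Theorem \ref{degenerate}).

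Adding up the influences of the neighbours in total variation would require $\beta$ of order $n^2a^2$. To gain a factor $n$ we use the principle of Evans and Schulman \cite{ES} for noisy circuits, in the percolation form given by Polyanskiy and Wu \cite{PW}: a signal of relative size $\kappa$ transmits only a fraction $\kappa^2$ of the information. Following the dependencies backwards in time is classical for spin systems \cite{L}. For diffusions, a percolation process was used to bound the entropy of marginals in \cite{LYZ}, in the study of propagation of chaos. The difficulty here is that a degenerate diffusion on a noncompact space never forgets its state exactly, while the interaction acts at all times. Our main tool is a minorant of the one-site heat kernel whose loss of mass is less than one in total, is independent of the state, and dominates the effect of every bounded drift.

Section \ref{s2} sets up the one-site dynamics and constructs this minorant. In Section \ref{s3} we derive from it a comparison with a branching process. We use the comparison first to construct the semigroup and then to prove ergodicity, and we end with the phase transition.

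\section{Finite-dimensional estimates}\label{s2}

Let $D=\sum_{l=1}^Nw_lx_l\partial_l$ with $w_l>0$, and let $X_1,\dots,X_m$ be smooth vector fields on $\R^N$ with
\[
[X_i,D]=\lambda_iX_i,\qquad \lambda_*:=\min_i\lambda_i>0 .
\]
Let $G$ be a constant matrix such that the symmetric part $\sigma$ of $I+G$ satisfies $\sigma\ge\theta I$ with $\theta>0$. We put
\[
L=\sum_{i,j=1}^m(\delta_{ij}+G_{ij})X_iX_j-\beta D,\qquad \beta>0.
\]
We say that (H) holds if the $X_i$ and their iterated commutators span $\R^N$ at every point. Their control distance $d_X$ is then finite. The Heisenberg, Gru\v{s}in and Martinet examples of \cite{DKZ} satisfy (H), with $\lambda_*=\min_lw_l=1$.

The coefficient of $\partial_l$ in $X_i$ is smooth and homogeneous of degree $w_l-\lambda_i$, so it is a polynomial in the coordinates of weight less than $w_l$. Hence the $X_i$ generate a nilpotent Lie algebra, of step at most $r$ say, whose elements have polynomial flows. As in the lifting method of \cite{RS}, let $\G$ be the free nilpotent group of step $r$, with left-invariant generators $Y_1,\dots,Y_m$. It acts polynomially on $\R^N$ from the right, $(x,g)\mapsto x\cdot g$, and $\exp(uY_i)$ acts as the flow of $X_i$. We write $\delta_t$ both for the flow of $-D$ and for the automorphism of $\G$ sending $Y_i$ to $e^{-\lambda_it}Y_i$. Then
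\[
\delta_t(x\cdot g)=\delta_tx\cdot\delta_tg .
\]
We use exponential coordinates on $\G$ in a basis of iterated commutators. With these, $\G$ is itself an instance of our setting. A constant is called \emph{structural} if it depends only on $m$, $r$, $(\lambda_i)$ and $G$.

\subsection{Associated stochastic differential equation}

Given a Brownian motion $W$ in $\R^m$ and a bounded progressive process $\mathsf a$, consider
\begin{equation}\label{sde}
\begin{gathered}
d\xi=\sum_iX_i(\xi)\circ dV_i+\Big(\frac12\sum_{i,j}G_{ij}[X_i,X_j]-\beta D\Big)(\xi)\,dt,\\
V(t)=\sqrt{2\sigma}\,W(t)+\int_0^t\mathsf a(u)\,du .
\end{gathered}
\end{equation}
This equation corresponds to the operator $L+\mathsf a\cdot X$. Let $g$ solve the same equation on $\G$, with the same $V$, starting from the unit. The chain rule gives
\begin{equation}\label{lift}
\xi(t)=\delta_{\beta t}\xi(0)\cdot g(t).
\end{equation}
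Dividing the generator by $\beta$ replaces $X_i$, $\mathsf a$, $d_X$ by $\beta^{-1/2}X_i$, $\beta^{-1/2}\mathsf a$, $\beta^{1/2}d_X$, and leaves structural constants unchanged. \emph{We therefore take $\beta=1$ in the rest of this section and in all proofs except that of Theorem \ref{phase}.}

Each coordinate of $g$ solves a linearly damped equation, forced by polynomials in the coordinates of lower step. Variation of constants, the Burkholder--Davis--Gundy inequality and induction on the step give
\begin{equation}\label{mom}
\sup_{t\ge0}\E|g(t)|^p\le C(p,A)\qquad\text{if }|\mathsf a|\le A,\ 1\le p<\infty .
\end{equation}

\subsection{Heat kernel bounds}

Let $\hat Y_i$ be the right-invariant field that agrees with $Y_i$ at the unit, and put
\[
\nabla_s=(e^{-\lambda_is}\hat Y_i)_{i=1}^m,\qquad\nabla=\nabla_0,\qquad
\cH_s=\sum_{i,j}(\delta_{ij}+G_{ij})e^{-(\lambda_i+\lambda_j)s}\hat Y_i\hat Y_j .
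\]
Let $p_s$ be the law at time $s$ of the diffusion started at the unit whose generator is the formal adjoint $\cH_s^*$. Thus $\partial_sp=\cH_sp$. Let $\dil_u$ be the automorphism $Y_i\mapsto uY_i$, let $u^Q$ be its Jacobian, and write $v=v(s)=\min(s,1)$.

\begin{lemma}\label{heat}
The law $p_s$ has a strictly positive density, smooth on $(0,\infty)\times\G$. The functions $\bar p_s=v^{Q/2}\,p_s\circ\dil_{\sqrt v}$, $s>0$, form a bounded subset of the Schwartz space.
\end{lemma}

\begin{proof}
Smoothness is H\"ormander's theorem \cite{H}. By Bony's maximum principle \cite{B}, a zero of $p_s$ would spread along the integral curves of the $\hat Y_i$ and hence to all of $\G$. So $p_s>0$.

Let $s\le1$. The function $\tilde p(u,h)=s^{Q/2}p_{su}(\dil_{\sqrt s}h)$ is the density of the diffusion with generator $\cH_{su}^*$. The moments of this diffusion are bounded uniformly in $s\le1$ and $u\le2$, because its coordinates are iterated stochastic integrals. For $s\in[0,1]$ and $u\in[\frac12,2]$, the operators $\partial_u-\cH_{su}$ have uniformly smooth coefficients and satisfy the bracket condition uniformly. H\"ormander's interior estimates therefore hold with constants independent of $s$. Fix a bounded neighbourhood $O$ of the unit. By right invariance, for every multi-index $I$,
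\[
|\hat Y^I\tilde p(1,h)|\le C_I\int_{1/2}^2\int_{Oh}\tilde p(u,h')\,dh'\,du .
\]
By the moment bounds, the right side decays faster than any power of $|h|$, uniformly in $s$. Coordinate derivatives are combinations of the $\hat Y^I$ with polynomial coefficients, so the claim follows for $s\le1$.

For $s>1$ we have $p_s(h)=\E\,p_1(h_{1,s}^{-1}h)$, where $h_{1,s}$ is the increment of the diffusion over $[1,s]$. Its moments are bounded uniformly in $s$, since the coefficients of $\cH_s$ decay exponentially. The group law is polynomial, so the claim follows again.
\end{proof}

A nonnegative function on $\R$ satisfies $(f')^2\le2f\|f''\|_\infty$. Applying this along the flows of the $\hat Y_i$, we get for each $s_1>0$
\begin{equation}\label{glaeser}
\sup_{s\ge s_1}\|\nabla\sqrt{p_s}\|_\infty<\infty .
\end{equation}

\subsection{Minorising kernels}

The minorant is built in two stages. For bounded times we raise $p_s$ to a slowly increasing power, which is the mechanism behind reverse hypercontractivity. For large times we shrink its level sets.

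\begin{lemma}\label{kernel}
For every $A>0$ there are $s_0\ge1$ and functions $0\le\pi_s\le p_s$ such that
\[
E_s=\cH_s\pi_s-\partial_s\pi_s,\qquad \rho(s)=\int E_s\,dh,\qquad M(s)=\int\pi_s\,dh
\]
have the following properties, with constants depending only on $A$ and the structure.
\begin{enumerate}
\item[(i)] $E_s\ge A|\nabla_s\pi_s|$.
\item[(ii)] $M(s)=1-\int_0^s\rho(u)\,du$, and $q:=M(\infty)>0$.
\item[(iii)] For $s\ge s_0$ we have $\rho(s)\le Ce^{-\lambda_*s}$ and $\|\nabla\sqrt{\pi_s}\|_{L^2}\le C'$.
\item[(iv)] For small $A$ one can take $s_0=1$ and $C$ independent of $A$. Then $q\to1$ as $A\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $C_*\ge1$ bounding $\|\bar p_s\|_\infty$ and $\int\sqrt{\bar p_s}$ for all $s$. Let $C_1=\sup_{s\ge1}\|\nabla\sqrt{p_s}\|_\infty$. Put $\gamma_0=\min(A,1)$ and $\gamma=\gamma_0\sqrt v$, and define
\[
c(s)=\exp\Big(-\int_0^{\min(s,s_0)}\Big(\frac{A^2}{2\theta\gamma}+\frac{Q\gamma\dot v}{2v}\Big)du\Big),\qquad
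\tau(s)=AC_1\int_{s_0}^{\max(s,s_0)}e^{-\lambda_*u}du,
\]
\[
\pi_s=c(s)\big(v^{Q/2}/C_*\big)^{\gamma}\big(\sqrt{p_s}-\tau(s)\big)_+^{2+2\gamma}.
\]
The integral defining $c$ converges at $0$, and $\pi_s\le p_s$. The function $\pi$ is $C^2$ in $h$ and piecewise $C^1$ in $s$. By Lemma \ref{heat} and \eqref{glaeser}, the functions $\pi$, $\partial_s\pi$, $\hat Y_i\pi$ and $\hat Y_i\hat Y_j\pi$ decay rapidly in $h$, locally uniformly in $s>0$. This justifies the integrations by parts below. In particular $M'=-\rho$.

(i) For $s<s_0$, write $\pi=c\,p\,e^{\gamma\ell}$ with $\ell=\log(v^{Q/2}p/C_*)\le0$, and let $z=\nabla_s\log p$. Since $\partial_sp=\cH_sp$, $\dot\gamma\ge0$ and $\gamma\le1$,
\begin{align*}
\frac{E_s}{\pi_s}&=\gamma(1+\gamma)\langle\sigma z,z\rangle-\frac{\dot c}c-\dot\gamma\ell-\frac{Q\gamma\dot v}{2v}\\
&\ge\theta\gamma(1+\gamma)|z|^2+\frac{A^2}{2\theta\gamma}\ \ge\ A(1+\gamma)|z|=A\frac{|\nabla_s\pi_s|}{\pi_s}.
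\end{align*}
For $s>s_0$ we have $\pi=\psi(\sqrt p-\tau)$, where $\psi(u)=c(s_0)C_*^{-\gamma_0}u_+^{2+2\gamma_0}$. This is a convex function of $p$, because its $p$-derivative is a positive multiple of $(1-\tau/\sqrt p)_+(\sqrt p-\tau)_+^{2\gamma_0}$. Therefore
\[
E_s\ge\dot\tau\,\psi'(\sqrt p-\tau)\ge A|\nabla_s\sqrt p|\,\psi'(\sqrt p-\tau)=A|\nabla_s\pi_s| .
\]

(ii) Jensen's inequality gives $\int\bar p^{1+\gamma}\ge(\int\sqrt{\bar p})^{-2\gamma}\ge C_*^{-2\gamma}$. We also have
\[
\bar p^{1+\gamma}-(\sqrt{\bar p}-\tau)_+^{2+2\gamma}\le4\tau C_*^\gamma\sqrt{\bar p}.
\]
Since $\tau=0$ when $v<1$, a change of variables yields
\begin{equation}\label{mass}
1\ge M(s)=c(s)C_*^{-\gamma}\int(\sqrt{\bar p_s}-\tau)_+^{2+2\gamma}dh\ge c(s)\big(C_*^{-3\gamma}-4C_*\tau\big).
\end{equation}
Hence $M(0+)=1$. Moreover $q>0$ once $s_0$ is chosen so that $\tau(\infty)=AC_1e^{-\lambda_*s_0}/\lambda_*$ is small enough.

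(iii) For $s>s_0$ we have $\psi'(\sqrt p-\tau)\le4\sqrt p$. Thus
\[
|\partial_s\pi|\le2|\cH_sp|+4\dot\tau\sqrt p,\qquad|\nabla\sqrt\pi|\le2C_1p^{\gamma_0/2}.
\]
Integrate these bounds using Lemma \ref{heat}.

(iv) If $A\le1$ and $s_0=1$, then $c(1)=e^{-A(Q+1/\theta)}$, $\gamma\le A$ and $\tau\le AC_1/\lambda_*$. The claim follows from \eqref{mass} and the bound on $\partial_s\pi$.
\end{proof}

Define sub-Markov kernels on $\R^N$ by $K_0=I$ and
\[
K_sf(x)=\int f(\delta_sx\cdot h)\,\pi_s(h)\,dh,\qquad s>0,
\]
and put $\bar K_s=K_s/M(s)$. Let $f\in C_c^\infty$. Since $\|p_s-\pi_s\|_{L^1}\to0$ as $s\to0$, we have $K_sf\to f$ locally uniformly. The function $\Phi=f(\delta_sx\cdot h)$ satisfies $\partial_s\Phi=-D\Phi$ and $X_i\Phi=e^{-\lambda_is}\hat Y_i\Phi$, where $D$ and $X_i$ act on $x$ and $\hat Y_i$ acts on $h$. Integrating by parts, we obtain for $\mathsf a\in\R^m$
\begin{equation}\label{key}
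(L+\mathsf a\cdot X-\partial_s)K_sf(x)=\int f(\delta_sx\cdot h)\,\big(E_s-\mathsf a\cdot\nabla_s\pi_s\big)(h)\,dh .
\end{equation}
When $|\mathsf a|\le A$, the density on the right is nonnegative. Its mass is $\rho(s)$, whatever $x$ and $\mathsf a$ are.

Write $H^2(\mu,\tilde\mu)=\int(\sqrt{d\mu}-\sqrt{d\tilde\mu})^2$ for the squared Hellinger distance.

\begin{lemma}\label{hell}
Under (H), for all $s\ge0$ and $x,x'\in\R^N$,
\[
H\big(\bar K_s(x,\cdot),\bar K_s(x',\cdot)\big)\le Ce^{-\lambda_*s}\big(1+d_X(x,x')\big).
\]
\end{lemma}

\begin{proof}
Since $H\le\sqrt2$, we may assume $s\ge s_0$. A horizontal path of length $l$ from $x$ to $x'$ lifts to $\G$. This gives $x'=x\cdot g$, where $\delta_sg$ is joined to the unit by a horizontal path of length at most $e^{-\lambda_*s}l$. The measures $K_s(x,\cdot)$ and $K_s(x',\cdot)$ are the images of $\pi_s(h)dh$ and $\pi_s((\delta_sg)^{-1}h)dh$ under the same map $h\mapsto\delta_sx\cdot h$. Differentiating along the path, we see that the square roots of these two densities differ in $L^2$ by at most $e^{-\lambda_*s}l\,\|\nabla\sqrt{\pi_s}\|_{L^2}$. Now use Lemma \ref{kernel}(iii) and $M\ge q$.
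\end{proof}

\subsection{A contraction inequality}

We write $\|\mu\|=\sup_{|f|\le1}|\mu(f)|$. For finite positive measures we use Le Cam's divergence
\[
\Delta(\mu,\tilde\mu)=\int\frac{(d\mu-d\tilde\mu)^2}{d\mu+d\tilde\mu}
=\sup_{|\phi|\le1}\big\{2(\mu-\tilde\mu)(\phi)-(\mu+\tilde\mu)(\phi^2)\big\}.
\]
The second formula shows that $\Delta$ is homogeneous of degree one, is subadditive under sums and integrals of pairs of measures, and does not increase under Markov kernels. It also shows that $\Delta$ is $3$-Lipschitz in each argument for $\|\cdot\|$. For probability measures,
\begin{equation}\label{compare}
\tfrac12\|\mu-\tilde\mu\|^2\le\Delta(\mu,\tilde\mu)\le2\min\big(1,H^2(\mu,\tilde\mu)\big),
\end{equation}
and $H^2$ is subadditive over the factors of product measures.

The next lemma is a conditional strong data processing inequality of the kind used in \cite{ES,PW}.

\begin{lemma}\label{sdpi}
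Consider two probability laws for a pair $(y,z)$. Under both of them, given $(y,z)$, draw $h$ from
\[
\big(1+\kappa\,\phi(y,z,h)\big)\,\Pi_y(dh),
\]
where $\Pi_y$ is a probability kernel, $0\le\kappa\le1$, $|\phi|\le1$ and $\int\phi\,d\Pi_y=0$. Let $\Delta_y$, $\Delta_{y,z}$, $\Delta_{y,h}$ be the divergences between the two laws of the indicated variables. Then
\[
\Delta_{y,h}\le(1-\kappa^2)\Delta_y+\kappa^2\Delta_{y,z}.
\]
\end{lemma}

\begin{proof}
We may assume $\kappa<1$. Let a fair sign $\iota$ select the law. Then $\Delta_y=2\E[\E(\iota|y)^2]$, and likewise for the other variables. With $\zeta=\E(\iota|y,z)$, it is therefore enough to prove
\[
\mathrm{Var}\big(\E(\zeta|y,h)\,\big|\,y\big)\le\kappa^2\,\mathrm{Var}(\zeta|y).
\]
Condition on $y$, and let $\bar\phi(h)$ be the mean of $\phi(y,z,h)$ over $z$. By Bayes' formula and the Cauchy--Schwarz inequality, the left side equals
\[
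\kappa^2\int\frac{\mathrm{Cov}(\zeta,\phi(y,z,h))^2}{1+\kappa\bar\phi(h)}\,\Pi_y(dh)
\le\kappa^2\,\mathrm{Var}(\zeta|y)\int\frac{1-\bar\phi^2}{1+\kappa\bar\phi}\,d\Pi_y .
\]
The last integrand is at most $1-\kappa\bar\phi$, whose integral is $1$.
\end{proof}

\section{Extension to infinite dimensions}\label{s3}

Let $\Omega=(\R^N)^{\Z^d}$. We consider interactions $\alpha_k:\Omega\to\R^m$ of the form
\[
\alpha_k=\sum_B\alpha_{k,B},\qquad|\alpha_{k,B}|\le a_{k,B}.
\]
Here $B$ runs over the finite subsets of $\Z^d\setminus\{k\}$, and $\alpha_{k,B}$ is a Borel function of $(\omega_j)_{j\in B\cup\{k\}}$. Our standing assumption is that
\[
[\alpha]_0:=\sup_ka_{k,\emptyset}<\infty,\qquad[\alpha]:=\sup_k\mathfrak a_k<\infty,\qquad\text{where }\ \mathfrak a_k=\sum_{B\ne\emptyset}\sqrt{|B|}\,a_{k,B}.
\]
The interaction has range $R\in[1,\infty]$ if $a_{k,B}=0$ unless $|j-k|\le R$ for all $j\in B$. For $n\ge1$, let $\mathcal A(n,a)$ be the class of interactions such that $|\alpha_k|\le a$ and $\alpha_k$ depends on $\omega_k$ and at most $n$ other coordinates. For these we can take $[\alpha]_0=0$ and $[\alpha]=a\sqrt n$.

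A \emph{solution} is a process $\xi=(\xi_k)$ whose coordinates solve \eqref{sde}, with independent Brownian motions $W_k$ and with $\mathsf a=\alpha_k(\xi(t))$. For a finite set $\Lambda$, the truncated interaction $\alpha_k1_{k\in\Lambda}$ has a solution that is unique in law, by Girsanov's theorem. We denote its semigroup by $P_t^\Lambda$. We keep the same bounds $a_{k,B}$ for all truncations. The norm of the marginal of a signed measure on $\Lambda$ is written $\|\cdot\|_\Lambda$.

\subsection{Backward exploration}

Fix $A_0\ge[\alpha]_0$ and $A_1\ge[\alpha]$ with $A_1>0$. Take the kernels of Lemma \ref{kernel} with $A=A_0+A_1$, so that $|\alpha_k|\le A$. Put
\[
r_{k,B}=\frac{\mathfrak a_k\,a_{k,B}}{A_1^2\sqrt{|B|}}\quad(B\ne\emptyset),\qquad r_{k,\emptyset}=1-\sum_{B\ne\emptyset}r_{k,B}.
\]
These are probabilities, since
\begin{equation}\label{offspring}
\sum_B|B|\,r_{k,B}=\mathfrak a_k^2/A_1^2\le1 .
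\end{equation}

A \emph{label} $\eta$ is a finite set $S\subset\Z^d$ together with ages $s_k\ge0$, $k\in S$. We think of the pairs $(k,s_k)$ as particles. We write $\eta+u$ for the label with all ages increased by $u$. We write $\eta^{k,B}$ for the label in which every site of $B\cup\{k\}$ receives a particle of age $0$, replacing any particle already there.

The \emph{exploration} $(\eta_t)$ is the following Markov process on labels. Particles age at unit speed. Each has an independent lifetime, which has density $\rho$ and is infinite with probability $q$. When the particle at $k$ dies, a set $B$ is drawn with probability $r_{k,B}$ and the label becomes $\eta^{k,B}$. We start with particles of age $0$ on a finite set $\Lambda$. Let $\mathcal D_t$ be the set of sites and times $(j,u)$ of the deaths up to time $t$.

If replaced particles are kept, we obtain a branching process that contains the exploration. Its offspring matrix is $T_{kj}=\sum_Br_{k,B}1_{j\in B\cup\{k\}}$. For $\varpi<\lambda_*$, put $\hat\rho(\varpi)=\int_0^\infty e^{\varpi s}\rho(s)\,ds$, and suppose that
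\begin{equation}\label{sub}
\hat\rho(\varpi)\big(1+[\alpha]^2/A_1^2\big)<1 .
\end{equation}
By \eqref{offspring}, the matrix $U=\sum_{i\ge0}(\hat\rho(\varpi)T)^i$ then has bounded row sums. Births of generation $i$ at the site $j$ descending from $k$ have intensity $(T^i)_{kj}\rho^{*i}(du)$. The deaths of these particles have intensity $(T^i)_{kj}\rho^{*(i+1)}(du)$. Summing over $i$, we find for nonnegative functions $\psi_j$ that
\begin{equation}\label{first}
\max\Big\{\E\!\!\sum_{(j,s)\in\eta_t}\!\!\psi_j(s),\ \ \E\!\!\sum_{(j,u)\in\mathcal D_t}\!\!\psi_j(t-u)\Big\}
\le e^{-\varpi t}\sum_{k\in\Lambda}\sum_jU_{kj}\sup_{0\le s\le t}e^{\varpi s}\psi_j(s).
\end{equation}
Condition \eqref{sub} always holds for sufficiently negative $\varpi$. In particular $\E|\mathcal D_t|<\infty$, and there is no explosion.

To a label we attach the kernel and the mass
\[
K_\eta(\omega,\cdot)=\bigotimes_{k\in S}K_{s_k}(\omega_k,\cdot),\qquad M(\eta)=\prod_{k\in S}M(s_k),
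\]
and we put $\bar K_\eta=K_\eta/M(\eta)$. In the next proposition the $\alpha_{k,B}$ may also depend on time.

\begin{prop}\label{comp}
Let $\xi$ be a solution started at $\omega$. Let $\tilde\xi$ start at $\tilde\omega$ and solve the same system with drifts $\alpha_k(\tilde\xi(t))+\varepsilon_k(t)$, where each $\varepsilon_k$ is bounded and progressive. Let $\mu_t,\tilde\mu_t$ be their laws at time $t$, and put
\[
\bar\varepsilon_k(t)=\E|\varepsilon_k(t)|,\qquad F_t(\eta)=\Delta(\mu_t\bar K_\eta,\tilde\mu_t\bar K_\eta).
\]
Then
\[
\tfrac12\|\mu_t-\tilde\mu_t\|_\Lambda^2\le\E F_0(\eta_t)+\frac3A\,\E\sum_{(j,u)\in\mathcal D_t}\bar\varepsilon_j(t-u).
\]
\end{prop}

\begin{proof}
\emph{Step 1.} Let $J_{\eta,k}(\omega,\cdot)$ be the probability kernel obtained from $\bar K_\eta(\omega,\cdot)$ by changing the $k$th factor. The new factor is the law of $\delta_{s_k}\omega_k\cdot h$, where $h$ has density
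\begin{equation}\label{dens}
\big(E_{s_k}-\alpha_k(\omega)\cdot\nabla_{s_k}\pi_{s_k}\big)/\rho(s_k).
\end{equation}
Times at which $\rho$ vanishes play no role. Put
\[
\varrho_k(u)=\frac{M(\eta+u)}{M(\eta)}\,\frac{\rho(s_k+u)}{M(s_k+u)} .
\]
For the exploration started at $\eta$, this is the probability density that the first death occurs at the site $k$ at time $u$.

Take $f_k\in C_c^\infty$ and apply It\^o's formula to $t'\mapsto\prod_{k\in S}K_{s_k+t-t'}f_k(\xi_k(t'))$ on $[0,t)$. There are no cross terms, since the $W_k$ are independent. The process is bounded and converges as $t'\uparrow t$. By \eqref{key},
\begin{equation}\label{duhamel}
\mu_t\bar K_\eta=\frac{M(\eta+t)}{M(\eta)}\,\mu_0\bar K_{\eta+t}+\sum_{k\in S}\int_0^t\varrho_k(u)\,\mu_{t-u}J_{\eta+u,k}\,du .
\end{equation}
The same identity holds for $\tilde\mu$, with an additional signed measure. Since $\int|\nabla_s\pi_s|\le\rho(s)/A$, its norm is at most $A^{-1}\sum_k\int_0^t\varrho_k(u)\bar\varepsilon_k(t-u)\,du$.

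\emph{Step 2.} We claim that, for every label $\eta$ with positive ages and every time $t'$,
\begin{equation}\label{step2}
\Delta(\mu_{t'}J_{\eta,k},\tilde\mu_{t'}J_{\eta,k})\le\sum_Br_{k,B}F_{t'}(\eta^{k,B}).
\end{equation}
Let $\omega'$ denote the configuration at time $t'$. Let $y$ consist of $\omega'_k$ and of the outputs of the kernels $\bar K_{s_j}(\omega'_j,\cdot)$, $j\in S\setminus\{k\}$. The output of $J_{\eta,k}$ is a function of $(y,h)$, so the left side of \eqref{step2} is at most $\Delta_{y,h}$.

Write $s=s_k$ and $E'=E_s-\alpha_{k,\emptyset}\cdot\nabla_s\pi_s$. This function depends on $\omega'$ only through $y$. It has integral $\rho(s)$ and satisfies $E'\ge A_1|\nabla_s\pi_s|$. If $\mathfrak a_k=0$, the law of $h$ depends only on $y$, and \eqref{step2} is immediate. Otherwise put $\chi_B=\sqrt{|B|}a_{k,B}/\mathfrak a_k$ for $B\neq\emptyset$. The density \eqref{dens} is the mixture, with the constant weights $\chi_B$, of the densities
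\[
\frac{E'-\chi_B^{-1}\alpha_{k,B}\cdot\nabla_s\pi_s}{\rho(s)}=(1+\kappa_B\phi_B)\frac{E'}{\rho(s)},\qquad
\kappa_B=\frac{a_{k,B}}{\chi_BA_1}=\frac{\mathfrak a_k}{A_1\sqrt{|B|}}\le1 .
\]
Here $|\phi_B|\le1$ and $\int\phi_BE'\,dh=0$, and $\phi_B$ depends only on $y$, $h$ and $z=(\omega'_j)_{j\in B}$. We have $\Delta_y=F_{t'}(\eta^{k,\emptyset})$. We also have $\Delta_{y,z}\le F_{t'}(\eta^{k,B})$, because the outputs at the sites of $B\cap S$ can be generated from $z$. Since $\chi_B\kappa_B^2=r_{k,B}$, subadditivity and Lemma \ref{sdpi} give \eqref{step2}.

\emph{Step 3.} Apply the subadditivity and the Lipschitz property of $\Delta$ to \eqref{duhamel}, and use \eqref{step2}. This gives
\begin{multline*}
F_t(\eta)\le\frac{M(\eta+t)}{M(\eta)}F_0(\eta+t)\\
+\sum_{k\in S}\int_0^t\varrho_k(u)\Big(\sum_Br_{k,B}F_{t-u}\big((\eta+u)^{k,B}\big)+\frac3A\bar\varepsilon_k(t-u)\Big)du .
\end{multline*}
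The right side is the decomposition of the exploration at its first death. Iterate the inequality $i$ times, starting from $\eta_0$. Since $F\le2$, the remainder is at most $2\,\mathbb P(|\mathcal D_t|\ge i)$, which tends to $0$. Finally, $F_t(\eta_0)\ge\frac12\|\mu_t-\tilde\mu_t\|_\Lambda^2$ by \eqref{compare}.
\end{proof}

\subsection{Strong approximation property}

We call a function \emph{quasilocal} if it is a uniform limit of bounded Borel cylinder functions. The next result needs neither (H) nor any smallness.

\begin{teo}\label{approx}
For every $\beta>0$ and every quasilocal $f$, the limit $P_tf=\lim_{\Lambda'\uparrow\Z^d}P_t^{\Lambda'}f$ exists in the uniform norm. It defines a semigroup of Markov kernels that preserves quasilocal functions. Every solution started at $\omega$ has law $P_t(\omega,\cdot)$ at time $t$.
\end{teo}

\begin{proof}
Choose $\varpi<0$ satisfying \eqref{sub}. For $\Lambda'\subset\Lambda''$, apply Proposition \ref{comp} to the interaction truncated to $\Lambda'$, with $\tilde\omega=\omega$ and $|\varepsilon_j|\le A1_{j\notin\Lambda'}$. By \eqref{first},
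\[
\|P_t^{\Lambda'}(\omega,\cdot)-P_t^{\Lambda''}(\omega,\cdot)\|_\Lambda^2\le6e^{|\varpi|t}\sum_{k\in\Lambda}\sum_{j\notin\Lambda'}U_{kj}.
\]
The right side does not depend on $\omega$ and tends to $0$ as $\Lambda'\uparrow\Z^d$. The same bound holds if $P_t^{\Lambda''}(\omega,\cdot)$ is replaced by the law of any solution of the full system. Together with Kolmogorov's extension theorem, this gives the kernel $P_t$, the uniform convergence and the last assertion.

If $\omega=\tilde\omega$ on $\Lambda'$, then $F_0(\eta)\le2\sum_{(j,s)\in\eta}1_{j\notin\Lambda'}$. Hence the same right side bounds $\|P_t^{\Lambda''}(\omega,\cdot)-P_t^{\Lambda''}(\tilde\omega,\cdot)\|_\Lambda^2$ for every $\Lambda''$. It follows that $P_t$ preserves quasilocal functions. The semigroup law now passes to the limit.
\end{proof}

\subsection{Ergodicity of the semigroup}

\begin{teo}\label{main}
Assume (H). For every $b\ge0$ there are constants $\epsilon,\varpi,C>0$, depending only on $b$ and the structure, such that the following holds whenever
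\begin{equation}\label{cond}
[\alpha]_0\le b\sqrt\beta,\qquad[\alpha]\le\epsilon\sqrt\beta .
\end{equation}
\begin{enumerate}
\item[(a)] There is exactly one invariant probability measure $\nu$ on $\Omega$. For every $\omega\in\Omega$ and every finite $\Lambda$, we have $\|P_t(\omega,\cdot)-\nu\|_\Lambda\to0$ as $t\to\infty$.
\item[(b)] If $\alpha$ has range $R\le\infty$, there is a matrix $U\ge0$ with $\sum_jU_{kj}e^{|j-k|/R}\le C$ such that, for all $t\ge0$, $\omega$ and $\Lambda$,
\[
\|P_t(\omega,\cdot)-\nu\|_\Lambda^2\le Ce^{-\varpi\beta t}\sum_{k\in\Lambda}\sum_jU_{kj}\big(1+\sqrt\beta\,d_X(0,\omega_j)\big).
\]
\end{enumerate}
In particular, with $\epsilon$ taken for $b=0$, this applies to every $\alpha\in\mathcal A(n,a)$ when $\beta\ge\epsilon^{-2}na^2$.
\end{teo}

\begin{proof}
Take $A_0=b$ and $A_1=1$, and let $\epsilon^2=q/12$. Since $\hat\rho(0)=1-q$, Lemma \ref{kernel}(iii) provides $\varpi\in(0,\lambda_*)$ with $\hat\rho(\varpi)\le1-q/2$. By \eqref{offspring},
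\[
\hat\rho(\varpi)\sum_jT_{kj}e^{|j-k|/R}\le(1-q/2)(1+3\epsilon^2)\le1-q/4 .
\]
So \eqref{sub} holds, and $\sum_jU_{kj}e^{|j-k|/R}\le4/q$ by the triangle inequality for $|j-k|$.

Apply Proposition \ref{comp} with $\varepsilon=0$ to the truncated dynamics. The exploration does not depend on the truncation, so Theorem \ref{approx} gives
\begin{equation}\label{two}
\|P_t(\omega,\cdot)-P_t(\tilde\omega,\cdot)\|_\Lambda^2\le2\,\E F_0(\eta_t).
\end{equation}
Here $F_0$ compares two product measures. By \eqref{compare}, the bound $H^2\le\sqrt2H$ and Lemma \ref{hell},
\begin{equation}\label{F0}
F_0(\eta)\le C\sum_{(j,s)\in\eta}e^{-\lambda_*s}\big(1+d_X(\omega_j,\tilde\omega_j)\big).
\end{equation}
Thus \eqref{first} yields
\begin{equation}\label{rate}
\|P_t(\omega,\cdot)-P_t(\tilde\omega,\cdot)\|_\Lambda^2\le Ce^{-\varpi t}\sum_{k\in\Lambda}\sum_jU_{kj}\big(1+d_X(\omega_j,\tilde\omega_j)\big).
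\end{equation}

We have $d_X(0,0\cdot g)\le C(1+|g|)$. By \eqref{lift} and \eqref{mom}, it follows that $\int d_X(0,\omega_j)P_s(0,d\omega)\le C$ for all $s$ and $j$. This holds first for the truncated dynamics, and then in the limit by Fatou's lemma. Integrating \eqref{rate} with $\tilde\omega=0$, we get
\[
\|P_{t+s}(0,\cdot)-P_t(0,\cdot)\|_\Lambda^2\le C|\Lambda|e^{-\varpi t}.
\]
Hence $P_t(0,\cdot)$ converges in every norm $\|\cdot\|_\Lambda$ to a probability measure $\nu$. This measure is invariant, because $P_t$ preserves quasilocal functions. Since $U_{kk}\ge1$, the last display and \eqref{rate} give (b).

For (a), take $\psi_j=1$ in \eqref{first}. This shows that $\sup_t\E|\mathcal D_t|<\infty$. Almost surely, therefore, $\eta_t$ eventually consists of a fixed finite set of particles whose ages tend to infinity. By \eqref{F0}, $F_0(\eta_t)\to0$ almost surely for \emph{every} pair $\omega,\tilde\omega$. Since $F_0\le2$, the right side of \eqref{two} tends to $0$. Taking $\tilde\omega=0$ gives the convergence in (a). If $\nu'$ is any invariant probability measure, bounded convergence gives $\nu'(f)=\nu'(P_tf)\to\nu(f)$ for all bounded cylinder functions $f$. So $\nu'=\nu$.
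\end{proof}

For a fixed bounded interaction of finite range, the rate can be identified as $\beta\to\infty$.

\begin{prop}\label{sharp}
Assume (H) and let $0<\varpi<\lambda_*$. There are $\epsilon,C>0$ such that, if $\sum_B\max(1,|B|)\,a_{k,B}\le\epsilon\sqrt\beta$ for all $k$, then the estimate of Theorem \ref{main}(b) holds with this $\varpi$ and without the square on its left side.
\end{prop}

\begin{proof}
Repeat the preceding proofs with $\|\mu-\tilde\mu\|$ in place of $\Delta(\mu,\tilde\mu)$. This quantity is also subadditive and does not increase under Markov kernels. It satisfies Lemma \ref{sdpi} with $\kappa$ in place of $\kappa^2$, because $1+\kappa\phi=(1-\kappa)+\kappa(1+\phi)$.

Take $A_0=A_1=\epsilon$, and take $\chi_B$ proportional to $a_{k,B}$ in Step 2 of Proposition \ref{comp}. Then $\kappa_B\le1$ and $r_{k,B}=\chi_B\kappa_B=a_{k,B}/\epsilon$, so $\sum_jT_{kj}e^{|j-k|/R}\le4$. By Lemma \ref{kernel}(iii) and (iv), $\hat\rho(\varpi)\le1/8$ for small $\epsilon$. The bound \eqref{F0} remains valid, since $\|\mu-\tilde\mu\|\le2H(\mu,\tilde\mu)$. The rest of the argument is unchanged.
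\end{proof}

When $\lambda_*=\min_lw_l$, the rate $\lambda_*\beta$ cannot be exceeded. Indeed, for $\alpha=0$ a coordinate of least weight is an Ornstein--Uhlenbeck process with exactly this rate (see the proof of Theorem \ref{phase}).

We now drop (H) and return to the remaining hypotheses of \cite{DKZ}. Suppose that finitely many smooth fields $Z_l$ span $\R^N$ at every point. Suppose also that $[Z_l,D]=\lambda_l'Z_l$ with $\lambda':=\min_l\lambda'_l>0$, and that each $[Z_l,X_i]$ is a combination of the $Z$'s with constant coefficients. Let $d_Z$ be their control distance.

\begin{teo}\label{degenerate}
Let $\alpha$ be smooth, of finite range $R$, with $\sup_{j,k,l}\|Z_{j,l}\alpha_k\|_\infty<\infty$. Assume \eqref{cond}, with the same $\epsilon$ as in Theorem \ref{main}. Then there is $\varpi>0$ such that
\[
|P_tf(\omega)-P_tf(\tilde\omega)|\le C(f,\omega,\tilde\omega)\,e^{-\varpi\beta t},\qquad t\ge0,
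\]
for every bounded smooth cylinder function $f$ with bounded derivatives $Z_{j,l}f$, and all $\omega,\tilde\omega$ with $\sum_je^{-|j|/R}d_Z(\omega_j,\tilde\omega_j)<\infty$.
\end{teo}

\begin{proof}
The Lie algebra generated by the $X_i$ acts on the span of the $Z_l$ by commutators. This action raises the degree of homogeneity, so it is nilpotent. Hence $x\mapsto x\cdot g$ carries each $Z_l$ to a combination of the $Z$'s whose coefficients are polynomials in $g$. For some $p$ we therefore have
\begin{equation}\label{lip}
d_Z(\delta_tx\cdot g,\delta_tx'\cdot g)\le Ce^{-\lambda't}(1+|g|)^p\,d_Z(x,x').
\end{equation}

We work with a truncated interaction, with constants independent of the truncation. By \eqref{lift}, the solutions started at $\omega$ and $\tilde\omega$ are $\delta_t\omega\cdot g(t)$ and $\delta_t\tilde\omega\cdot\tilde g(t)$, coordinatewise. The processes $g$ and $\tilde g$ live on $\G^{\Z^d}$ and start from the same point. The first is a solution for the time-dependent interaction $g\mapsto\alpha_k(\delta_t\omega\cdot g)$, which obeys the bounds $a_{k,B}$. The second solves the same system with the errors
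\[
\varepsilon_k(t)=\alpha_k(\delta_t\tilde\omega\cdot\tilde g(t))-\alpha_k(\delta_t\omega\cdot\tilde g(t)).
\]
By \eqref{lip} and \eqref{mom},
\[
\bar\varepsilon_k(t)\le Ce^{-\lambda't}\sum_{|j-k|\le R}d_Z(\omega_j,\tilde\omega_j).
\]
Choose the parameters as in the proof of Theorem \ref{main}, with also $\varpi\le\lambda'$. Let $\Lambda$ be the set of sites on which $f$ depends. Proposition \ref{comp}, applied on $\G$ with $F_0=0$, and \eqref{first} give
\[
\|\mathrm{law}(g(t))-\mathrm{law}(\tilde g(t))\|_\Lambda^2\le Ce^{-\varpi t}\sum_{k\in\Lambda}\sum_je^{-|j-k|/R}d_Z(\omega_j,\tilde\omega_j).
\]
This controls $\E f(\delta_t\omega\cdot g(t))-\E f(\delta_t\omega\cdot\tilde g(t))$. The remaining difference, $\E f(\delta_t\omega\cdot\tilde g(t))-\E f(\delta_t\tilde\omega\cdot\tilde g(t))$, is $O(e^{-\lambda't})$ by \eqref{lip} and \eqref{mom}. The theorem follows, with the exponent $\varpi/2$.
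\end{proof}

\subsection{Non-uniqueness of the invariant measure}

We use the comparison theorem of Wells, see \cite[Theorem 3.1]{MSW}. Consider a single-spin law on $\R$ that is even, has compact support and is not concentrated at $0$. The theorem provides $s_*>0$ such that, in every finite ferromagnetic system, the spin correlations for this law are at least those for spins $\pm s_*$.

Apply this to the law of $\tanh z$, with $z$ standard Gaussian, and combine it with the phase transition of the Ising model on $\Z^2$. We obtain a numerical constant $J$ such that the formal measure
\begin{equation}\label{gibbs}
e^{\mathcal E(z)}\prod_{u\in\Z^2}e^{-z_u^2/2}dz_u,\qquad\mathcal E(z)=J\sum_{u\sim u'}\tanh z_u\tanh z_{u'},
\end{equation}
has two Gibbs states $\mu^\pm$ with $\pm\mu^\pm(\tanh z_0)>0$.

\begin{teo}\label{phase}
Assume (H) and $d\ge2$. There is $c>0$, depending only on $(X_i)$, $G$ and $D$, with the following property. If $n\ge4$ and $0<\beta\le c\,na^2$, then for some $\alpha\in\mathcal A(n,a)$ the semigroup $P_t$ has at least two invariant probability measures. This $\alpha$ is smooth, has finite range, and has bounded derivatives along every field $Z$ with $[Z,D]=\lambda Z$, $\lambda>0$.
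\end{teo}

\begin{proof}
It is enough to treat $d=2$, since for larger $d$ we can use independent planes. Let $x_1$ be a coordinate of least weight $w$. If $[Z,D]=\lambda Z$ with $\lambda>0$, then $Zx_1$ is smooth and homogeneous of degree less than $w$, hence constant. In particular $\mathbf v=(X_ix_1)_{i\le m}$ is a constant vector, and $\mathbf v\neq0$ by (H). By \eqref{sde}, the coordinate $y_k=x_1(\xi_k)$ satisfies
\[
dy_k=\sqrt{2\varsigma}\,dW'_k+(\mathbf v\cdot\alpha_k-\beta wy_k)\,dt,\qquad\varsigma=\langle\sigma\mathbf v,\mathbf v\rangle,
\]
with independent real Brownian motions $W'_k$.

Let $n_1=\lfloor(n+1)/5\rfloor$, so that $n_1\ge n/8$. Partition $\Z^2$ into the blocks $B_u=\{(n_1u_1+i,u_2):0\le i<n_1\}$, $u\in\Z^2$. Put
\[
\varkappa=\sqrt{\frac{\beta w}{\varsigma n_1}},\qquad z_u=\varkappa\sum_{k\in B_u}y_k,\qquad
\alpha_k=\varsigma\varkappa\,\partial_{z_u}\mathcal E(z)\,\frac{\mathbf v}{|\mathbf v|^2}\quad(k\in B_u).
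\]
Then $\alpha_k$ depends on $5n_1-1\le n$ sites other than $k$, and it has the stated regularity. Moreover
\[
|\alpha_k|^2\le\frac{16J^2\varsigma w\beta}{n_1|\mathbf v|^2}\le a^2\qquad\text{if }\ \beta\le c\,na^2,\quad c=\frac{|\mathbf v|^2}{128J^2\varsigma w}.
\]
The block variables solve the closed system
\begin{equation}\label{langevin}
dz_u=\sqrt{2\beta w}\,dW''_u+\beta w\,(\partial_{z_u}\mathcal E-z_u)\,dt,
\end{equation}
where $W''_u=n_1^{-1/2}\sum_{k\in B_u}W'_k$. This is the Langevin dynamics of \eqref{gibbs}.

Both $\mu^\pm$ are stationary for \eqref{langevin}. Indeed, by the DLR equations they are stationary for the dynamics in a finite box with the outside frozen. These dynamics converge to the strong solution of \eqref{langevin}, because the drift is globally Lipschitz and of finite range, and $\mu^\pm$ have bounded second moments.

Draw $z(0)$ from $\mu^\pm$, and let $\omega_k=(z_u(0)/(\varkappa n_1),0,\dots,0)$ for $k\in B_u$. Solve \eqref{langevin}, and then solve \eqref{sde} at each site with the resulting drifts. This produces a solution of the full system whose block variables have law $\mu^\pm$ at all times. By Theorem \ref{approx} its law evolves under $P_t$. By \eqref{lift} and \eqref{mom}, these laws form a tight family.

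Since $\alpha$ is smooth and of finite range, each $P_t^\Lambda$ maps bounded continuous cylinder functions to continuous functions. By Theorem \ref{approx}, so does $P_t$. The Krylov--Bogoliubov argument now yields invariant measures $\nu^\pm$ under which $z$ has law $\mu^\pm$. Hence $\nu^+\ne\nu^-$.
\end{proof}

Let $\beta_c(n,a)$ be the supremum of those $\beta$ for which some $\alpha\in\mathcal A(n,a)$ has more than one invariant probability measure. Theorems \ref{main} and \ref{phase} give the following result.

\begin{coroll}
Assume (H) and $d\ge2$. There are constants $0<c\le C<\infty$, depending only on $(X_i)$, $G$ and $D$, such that
\[
c\,na^2\le\beta_c(n,a)\le C\,na^2\qquad\text{for all }n\ge4,\ a>0 .
\]
In particular, Theorem \ref{main} becomes false if the weight $\sqrt{|B|}$ in $[\alpha]$ is replaced by any weight that is $o(\sqrt{|B|})$.
\end{coroll}

\begin{rem}
Our constants $c$ and $C$ do not match, and we prove no lower bound for $d=1$ or for $n\le3$. The threshold is optimal in terms of $n$ and $a$. For a particular interaction of large amplitude and very small derivatives, the gradient condition of \cite{DKZ} may still be the less restrictive one.
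\end{rem}

\begin{thebibliography}{99}

\bibitem{B} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem{DR} P. Dai Pra and S. R{\oe}lly, \emph{An existence result for infinite-dimensional Brownian diffusions with non-regular and non-Markovian drift}, Markov Process. Related Fields 10 (2004), 113--136.

\bibitem{DKZ} F. Dragoni, V. Kontis and B. Zegarli\'nski, \emph{Ergodicity of Markov semigroups with H\"ormander type generators in infinite dimensions}, arXiv:1012.0257.

\bibitem{ES} W. Evans and L. Schulman, \emph{Signal propagation and noisy circuits}, IEEE Trans. Inform. Theory 45 (1999), 2367--2373.

\bibitem{H} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.

\bibitem{KOZ} V. Kontis, M. Ottobre and B. Zegarli\'nski, \emph{Markov semigroups with hypocoercive-type generator in infinite dimensions: ergodicity and smoothing}, arXiv:1306.6452.

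\bibitem{LYZ} D. Lacker, L. C. Yeung and F. Zhou, \emph{Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation}, arXiv:2409.08882.

\bibitem{L} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{MSW} J. Madrid, B. Simon and D. R. Wells, \emph{Comparison of Ising models under change of apriori measure}, arXiv:2201.10128.

\bibitem{PW} Y. Polyanskiy and Y. Wu, \emph{Strong data-processing inequalities for channels and Bayesian networks}, in Convexity and Concentration, Springer, 2017, 211--249.

\bibitem{RS} L. P. Rothschild and E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976), 247--320.

\bibitem{Z1} F. \v{Z}\'ak, \emph{Exponential ergodicity of infinite system of interacting diffusions}, arXiv:1406.1756.

\bibitem{Z2} F. \v{Z}\'ak, \emph{Existence of equilibrium for infinite system of interacting diffusions}, arXiv:1502.04351.

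\end{thebibliography}

\end{document}
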